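\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{application}[theorem]{Application}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\dimB}{dim_B}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
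\newcommand{\bM}{\mathbf M}
\newcommand{\ui}{\underline i}
\newcommand{\uj}{\underline j}
\newcommand{\uf}{\underline f}
\newcommand{\ut}{\underline\theta}
\newcommand{\ub}{\underline\beta}

\title[The dimension of random integer self-similar sets]{A Short Proof of the Dimension Formula for Random Integer Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orgov\'anyi and Simon expressed the dimension of a randomized integer self-similar set as the infimum over $[0,1]$ of the normalized pressure of its expectation matrices. We give a short, self-contained proof of their theorem. Identifying the compositions of a fixed large length that define the same map replaces the matrices by numbers, at the cost of a bounded factor. A single random walk estimate then covers all the phases of the original proof. No thermodynamic formalism, multitype branching process or earlier dimension theorem is used, and the positivity assumption on the matrices turns out to be unnecessary.
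\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Hausdorff, box and packing dimensions of random subsets of overlapping self-similar sets. The underlying iterated function systems (IFSs) are the \emph{integer self-similar IFSs} on $\R^d$:
\begin{equation}\label{eq:ifs}
 \mathcal S=\{S_i(x)=x/L+t_i\}_{i=1}^M,\qquad 2\le L\in\N,\quad t_i\in\Z^d .
\end{equation}
The maps need not be distinct. Two examples are worth keeping in mind.

\begin{example}\label{ex:one}
The IFS $\{x/2,\ x/2+1,\ x/2+2\}$, taken from \cite{OS}, has attractor $[0,4]$. Its nine compositions of length two define only seven different maps.
\end{example}

\begin{example}\label{ex:two}
The IFS $\{x/4,\ x/4+1,\ x/4+4\}$ also has coinciding compositions of length two, but its attractor has Lebesgue measure zero.
\end{example}

Retaining cylinders according to a Galton--Watson tree produces a random set $\Lambda$. Orgov\'anyi and Simon \cite{OS} attach expectation matrices and a pressure function $P$ to this construction. Under a positivity assumption on the matrices, they prove that
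\[
 \dimH\Lambda=\inf_{t\in[0,1]}P(t)/\log L
\]
almost surely on $\{\Lambda\ne\emptyset\}$. Our aim is an elementary proof of this formula. The precise statement is Theorem~\ref{thm:main}, and the proof occupies Sections~\ref{sec:prelim} and~\ref{sec:proof}.

\subsection{Setup and notation}
Conjugating by a similarity does not change dimensions, and a suitable dilation turns rational translations into integer ones. Thus \eqref{eq:ifs} covers all the systems of \cite{OS}, both for $d=1$ and for $d>1$.

As in \cite{OS}, we write $[K]_0=\{0,\dots,K-1\}$, $[K]_1=\{1,\dots,K\}$ and $S_{\ui}=S_{i_1}\circ\dots\circ S_{i_n}$ for $\ui=i_1\dots i_n\in[M]_1^n$. Such a composition has the form
\begin{equation}\label{eq:lattice}
 S_{\ui}(x)=L^{-n}(x+z),\qquad z\in L\Z^d .
\end{equation}
We fix a closed axis-parallel cube $I$ with $S_i(I)\subset I$ for every $i$, and denote its side length by $|I|$.

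\section{Model}

\subsection{Deterministic integer self-similar IFSs}
Let $\zeta$ be the self-similar measure of $\mathcal S$ with equal weights. The \emph{basic cubes} $J^{(1)},\dots,J^{(N)}$ are those cubes $L(b+[0,1]^d)$, $b\in\Z^d$, to which $\zeta$ gives positive mass. We cut $J^{(u)}$ into $L^{dn}$ closed cubes of side $L^{1-n}$ and index them by their $L$-adic digits relative to $J^{(u)}$. They are denoted by $J^{(u)}_{\ut}$, $\ut\in[L^d]_0^n$.

\begin{fact}\label{fact:grid}
Given $\ui\in[M]_1^n$ and $v\in[N]_1$, exactly one pair $(u,\ut)\in[N]_1\times[L^d]_0^n$ satisfies $S_{\ui}(J^{(v)})=J^{(u)}_{\ut}$.
\end{fact}

\begin{proof}
By \eqref{eq:lattice}, $S_{\ui}(J^{(v)})$ is a cube of the grid of mesh $L^{1-n}$, so it lies in exactly one cube of the grid of mesh $L$. That cube is basic, because $\zeta(S_{\ui}(J^{(v)}))\ge M^{-n}\zeta(J^{(v)})>0$.
\end{proof}

\subsection{Substitution random sets}
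Fix a probability distribution $\underline p=(p_h)_{h\subset[M]_1}$. Attach to the finite words $\ui$ independent random sets $\omega_{\ui}\subset[M]_1$ with this distribution. The sets $\cE_n$ of \emph{retained} words are defined recursively: $\cE_0$ consists of the empty word, and $\cE_{n+1}=\{\ui j:\ui\in\cE_n,\ j\in\omega_{\ui}\}$. The \emph{substitution random set} is
\[
 \Lambda=\bigcap_{n}\Lambda_n,\qquad\text{where}\quad \Lambda_n=\bigcup_{\ui\in\cE_n}S_{\ui}(I).
\]
Equivalently, $\Lambda$ is the image of the infinite words all of whose prefixes are retained under the natural projection $\pi(i_1i_2\dots)=\lim_n S_{i_1\dots i_n}(0)$. In particular, it does not depend on the choice of $I$. We always suppose that $\EE(\#\cE_1)>1$, so that \emph{non-extinction}, the event $\Lambda\neq\emptyset$, has positive probability.

\section{Expectation matrices and the pressure function}

The \emph{expectation matrix} of $\ut\in[L^d]_0^n$ is the $N\times N$ matrix $\bM_{\ut}$ with entries
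\[
 M_{\ut}(u,v)=\EE\,\#\{\ui\in\cE_n: S_{\ui}(J^{(v)})=J^{(u)}_{\ut}\}.
\]
If $S_{\ui}(J^{(w)})=J^{(u)}_{\ut}$ and $S_{\uj}(J^{(v)})=J^{(w)}_{\ub}$, then $S_{\ui\,\uj}(J^{(v)})=J^{(u)}_{\ut\,\ub}$. Also, the retention probability of $\ui\,\uj$ is the product of those of $\ui$ and $\uj$. With Fact~\ref{fact:grid}, this gives $\bM_{\ut\,\ub}=\bM_{\ut}\bM_{\ub}$. We write $\|\bM_{\ut}\|$ for the sum of the entries of $\bM_{\ut}$.

\begin{definition}[Pressure function]
For $t\in[0,1]$ let $\Psi_n(t)=\sum\|\bM_{\ut}\|^t$, where the sum runs over the words $\ut\in[L^d]_0^n$ with $\bM_{\ut}\ne0$. The \emph{pressure} is
\begin{equation}\label{eq:pressure}
 P(t)=\lim_{n\to\infty}\frac1n\log\Psi_n(t)=\inf_{n\ge1}\frac1n\log\Psi_n(t).
\end{equation}
\end{definition}

The limit exists and equals the infimum by Fekete's lemma, since $\Psi_{n+k}(t)\le\Psi_n(t)\Psi_k(t)$.

\section{The main theorem}

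\begin{theorem}[Main theorem]\label{thm:main}
Let $\Lambda$ be the substitution random set of an integer self-similar IFS and an offspring distribution $\underline p$ with $\EE(\#\cE_1)>1$. Then, almost surely conditioned on non-extinction,
\[
 \dimH\Lambda=\dimB\Lambda=\dimP\Lambda=D,\qquad\text{where}\quad D:=\inf_{t\in[0,1]}\frac{P(t)}{\log L}.
\]
\end{theorem}

In \cite{OS} this is proved for \emph{jointly primitive} matrices. This means that no $\bM_\theta$, $\theta\in[L^d]_0$, has a zero row or column, and that some product of them is strictly positive. In that case no product vanishes, so \eqref{eq:pressure} is exactly the pressure of \cite{OS}.

\begin{application}[Examples \ref{ex:one} and \ref{ex:two}]
Retain each child independently with probability $p>1/3$. Theorem~\ref{thm:main} then applies to both examples. The second is not jointly primitive: each of its three maps contributes to the first column of just one of the four matrices $\bM_\theta$, so one of these columns is zero.
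\end{application}

\section{Historical overview}

The dimension of the boundary of a Galton--Watson tree, which settles the case without overlaps, was found by Hawkes \cite{Hawkes}. For coordinate projections of random carpets the matrices are numbers, and the formula is due to Dekking and Grimmett \cite{DG} and Falconer \cite{Falconer}. Barral and Feng \cite{BF} reproved it using Mandelbrot measures, and Barral and Brunet \cite{BB} extended it to unequal contraction ratios. The matrix description of integer IFSs comes from Ruiz \cite{Ruiz}.

The lower bound in \cite{OS} distinguishes six phases, according to the signs of $P'(0+)$ and $P'(1)$, and treats them by four arguments. These use the differentiability of $P$ and the Gibbs measures of Feng and Lau \cite{FL}, the authors' earlier work on multitype branching processes in random environments and on the measure of $\Lambda$ (see \cite{OS1,OS2}), a large deviation bound for slices, and a perturbation of $\underline p$. The equality of the three dimensions is quoted from Troscheit \cite{Troscheit}.

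The contribution of this note is a reduction that avoids all of these tools (Lemmas~\ref{lem:scalar} and~\ref{lem:overlap}). The ideas that we combine with it are known.
\begin{itemize}
\item Counting distinct maps instead of words is familiar from the weak separation condition \cite{LN,Zerner}.
\item The upper bound is the fractional moment argument of \cite{Falconer,OS}.
\item Lemma~\ref{lem:survival} is a crude form of Agresti's survival estimate \cite{Agresti}. Lemma~\ref{lem:growth} is the lower bound in Dekking's theorem on branching processes in a random environment \cite{Dekking} (see also \cite{Liu}), which underlies \cite{DG}. We prove it by the Cram\'er--Chernoff change of measure.
\item Passing to a statistically self-similar subset is Falconer's strategy in \cite{Falconer}. Testing its dimension by an independent percolation goes back to Hawkes and Lyons \cite{Hawkes,Lyons}. The final zero--one argument is the usual one for inherited properties \cite[Proposition~5.6]{LP}.
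\end{itemize}
All of these steps are proved in full below.

\section{Preliminaries}\label{sec:prelim}

We use two textbook results from probability. First, for a Galton--Watson process with mean offspring greater than one, the extinction probability is less than one and is the only fixed point in $[0,1)$ of the offspring generating function \cite[Section~5.1]{LP}. Second, Kolmogorov's inequality: if a random walk $(X_k)$ starts at $0$ and has i.i.d.\ steps of mean $\mu$ and variance at most $\sigma^2$, then $\PP(\max_{k\le n}|X_k-k\mu|\ge a)\le n\sigma^2/a^2$ for $a>0$.

Let
\[
 \cA_n=\{S_{\ui}:\ \ui\in[M]_1^n,\ \PP(\ui\in\cE_n)>0\}.
\]
This is a set of \emph{maps}, so coinciding compositions appear in it only once. For $f\in\cA_n$ put
\[
 Z_f=\#\{\ui\in\cE_n:S_{\ui}=f\},\qquad m_f=\EE Z_f>0,\qquad\text{and let}\quad \Phi_n(t)=\sum_{f\in\cA_n}m_f^{\,t}.
\]
The next lemma is our only use of the matrices.

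\begin{lemma}\label{lem:scalar}
For $t\in[0,1]$ and $n\ge1$ we have $\Psi_n(t)/N\le\Phi_n(t)\le N\Psi_n(t)$. Consequently,
\[
 \lim_{n\to\infty}\frac1n\log\Phi_n(t)=P(t)\qquad\text{and}\qquad \min_{t\in[0,1]}\Phi_n(t)\ge\frac{L^{nD}}{N}.
\]
\end{lemma}

\begin{proof}
Fix $v$. A map $f\in\cA_n$ is determined by the cube $f(J^{(v)})$. So, by Fact~\ref{fact:grid}, the non-zero entries in the $v$-th columns of the matrices $\bM_{\ut}$, $\ut\in[L^d]_0^n$, are the numbers $m_f$, one for each $f\in\cA_n$. The $t$-th powers of all the non-zero entries of these matrices therefore add up to $N\Phi_n(t)$. Each non-zero matrix contributes at least $\|\bM_{\ut}\|^t$ to this sum, since $t\le1$, and at most $N^2\|\bM_{\ut}\|^t$. This proves the inequalities, and the rest follows from \eqref{eq:pressure}.
\end{proof}

In particular, $P$ does not depend on the conjugation used to bring the IFS to the form \eqref{eq:ifs}. The second lemma says that the overlaps of the IFS $\cA_K$ are bounded independently of $K$. Put $C=(|I|+2)^d$.

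\begin{lemma}\label{lem:overlap}
If $U\subset\R^d$ and $\diam U\le L^{-nK}$, then $f_1\circ\dots\circ f_n(I)$ meets $U$ for at most $C^n$ sequences $(f_1,\dots,f_n)\in\cA_K^n$.
\end{lemma}

\begin{proof}
Suppose that $f_1,\dots,f_{j-1}$ have been chosen, where $1\le j\le n$. Then $f_j(I)$ must meet the set $V=(f_1\circ\dots\circ f_{j-1})^{-1}(U)$, whose diameter is at most $L^{-K}$. Write $f_j(x)=L^{-K}(x+z)$ as in \eqref{eq:lattice}. The integer vector $z$ lies in $L^KV-I$, which is contained in a cube of side $|I|+1$. Hence there are at most $C$ choices for $f_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of the upper bound}\label{sec:upper}
Let $s>D$, and choose $t\in[0,1]$ with $P(t)<s\log L$. Almost surely, $\Lambda_n$ is a union of $Y_n=\#\{f\in\cA_n:Z_f\ge1\}$ cubes of side $L^{-n}|I|$. We have
\[
 \EE Y_n\le\sum_{f\in\cA_n}\min\{1,m_f\}\le\Phi_n(t).
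\]
By Lemma~\ref{lem:scalar}, $\sum_nL^{-ns}Y_n$ has finite expectation, so almost surely $Y_n=O(L^{ns})$. Letting $s$ decrease to $D$ along a sequence, we get $\overline{\dim}_{\mathrm B}\Lambda\le D$ almost surely.

\subsection{Proof of the lower bound}
We read words in blocks of length $K$ and record only the map that each block defines. Lemmas~\ref{lem:survival} and~\ref{lem:growth} show that the retained words produce many different records. In Lemma~\ref{lem:perc} we keep one word for each record, which gives a subtree whose overlaps are controlled by Lemma~\ref{lem:overlap}.

Fix $K\ge1$ and put $R=M^K$. If $\ui=\ui_1\dots\ui_n$ with $\ui_1,\dots,\ui_n\in[M]_1^K$, we call $(S_{\ui_1},\dots,S_{\ui_n})$ the \emph{label} of $\ui$. For $\uf=(f_1,\dots,f_n)\in\cA_K^n$ let
\[
 q(\uf)=\PP(\text{some word in $\cE_{nK}$ has label $\uf$}),
\]
with $q=1$ for the empty sequence.

\begin{lemma}\label{lem:survival}
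For all $n\ge1$ and $\uf\in\cA_K^n$,
\[
 q(\uf)\ge\frac1{nR+1}\min_{1\le k\le n}m_{f_1}\cdots m_{f_k}.
\]
\end{lemma}

\begin{proof}
Put $x=q(f_2,\dots,f_n)$. Given $\cE_K$, each of the $Z=Z_{f_1}\le R$ retained words with label $f_1$ has a retained extension with label $\uf$ with probability $x$, independently of the others. Since $(1-x)^Z\le e^{-Zx}\le1/(1+Zx)$,
\[
 q(\uf)=\EE\big[1-(1-x)^Z\big]\ge\EE\Big[\frac{Zx}{1+Zx}\Big]\ge\frac{m_{f_1}x}{1+Rx}.
\]
Thus $q$ is always positive, and $1/q(\uf)\le(R+1/x)/m_{f_1}$. Iterating, we obtain
\[
 \frac1{q(\uf)}\le\sum_{k=1}^n\frac{R}{m_{f_1}\cdots m_{f_k}}+\frac1{m_{f_1}\cdots m_{f_n}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:growth}
Let $Q_n=\sum_{\uf\in\cA_K^n}q(\uf)$ be the expected number of different labels in $\cE_{nK}$. Then
\[
 \liminf_{n\to\infty}Q_n^{1/n}\ge\min_{t\in[0,1]}\Phi_K(t).
\]
\end{lemma}

\begin{proof}
Let the minimum be $\phi=\Phi_K(\tau)$, where $\tau\in[0,1]$. Draw $f_1,\dots,f_n$ independently from $\cA_K$, choosing $f$ with probability $m_f^\tau/\phi$, and write $\EE_\tau$ for the corresponding expectation. The steps of the random walk $X_k=\log(m_{f_1}\cdots m_{f_k})$ have mean $\mu=\Phi_K'(\tau)/\phi$ and variance at most $\sigma^2$ for some $\sigma>0$. Whether $\tau$ is an interior point or an endpoint, minimality gives
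\begin{equation}\label{eq:optimal}
 (y-\tau)\mu\ge0\qquad\text{for all }y\in[0,1].
\end{equation}
Put $\Delta=\max_{k\le n}|X_k-k\mu|$. By \eqref{eq:optimal} with $y=k/n$,
\[
 X_k-\tau X_n\ge(k-\tau n)\mu-2\Delta\ge-2\Delta\qquad(1\le k\le n).
\]
The sequence $\uf$ is drawn with probability $\phi^{-n}e^{\tau X_n}$, so Lemma~\ref{lem:survival} yields
\[
 Q_n=\phi^n\,\EE_\tau\big[q(\uf)e^{-\tau X_n}\big]
 \ge\frac{\phi^n}{nR+1}\,\EE_\tau\Big[\min_{1\le k\le n}e^{X_k-\tau X_n}\Big]
 \ge\frac{\phi^n}{nR+1}\,\EE_\tau\big[e^{-2\Delta}\big].
\]
By Kolmogorov's inequality, $\Delta\le2\sigma\sqrt n$ with probability at least $3/4$. The last expectation is therefore at least $\frac34e^{-4\sigma\sqrt n}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:perc}
If $s>0$ and $\min_{t\in[0,1]}\Phi_K(t)>CL^{Ks}$, then the Hausdorff measure $\cH^s(\Lambda)$ is positive almost surely conditioned on non-extinction.
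\end{lemma}

\begin{proof}
By Lemma~\ref{lem:growth} we can fix $n$ such that $\rho Q_n>1$, where $\rho=(CL^{Ks})^{-n}<1$. Put $\ell=nK$.

We build a tree $T$ of retained words, rooted at the empty word. For a vertex $\ui$, consider its retained extensions $\ui\,\uj$ with $\uj\in[M]_1^\ell$. For each label in $\cA_K^n$ that occurs among these $\uj$, take the lexicographically first $\uj$ with that label and make $\ui\,\uj$ a child of $\ui$. Then $T$ is a Galton--Watson tree with mean offspring $Q_n$, and the vertices of its $k$-th generation have pairwise different labels in $\cA_K^{nk}$.

Now keep each edge of $T$ with probability $\rho$, independently of everything else. Let $T'$ be the component of the root, and let $\Gamma\subset\Lambda$ be the image under $\pi$ of its infinite rays. Since $T'$ is a Galton--Watson tree with mean offspring $\rho Q_n>1$, we have $\PP(\Gamma\ne\emptyset)>0$.

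Fix a realization $\omega=(\omega_{\ui})$, which determines $\Lambda$ and $T$. Let $U$ be a set with $0<\diam U\le1$, and choose $k\ge0$ with $L^{-(k+1)\ell}<\diam U\le L^{-k\ell}$. By Lemma~\ref{lem:overlap}, $S_{\ui}(I)$ meets $U$ for at most $C^{nk}$ vertices $\ui$ in the $k$-th generation of $T$. Each of them belongs to $T'$ with probability $\rho^k$. Hence
\[
 \PP(\Gamma\cap U\ne\emptyset\mid\omega)\le C^{nk}\rho^k=L^{-k\ell s}\le L^{\ell s}(\diam U)^s .
\]
Summing over open covers of $\Lambda$, we see that $\PP(\Gamma\neq\emptyset\mid\omega)=0$ whenever $\cH^s(\Lambda)=0$. It follows that $r:=\PP(\cH^s(\Lambda)=0)<1$.\footnote{The event is measurable. By compactness, it occurs exactly when, for every $j\ge1$, some approximation $\Lambda_k$ has a finite open cover with $\sum(\diam U)^s<1/j$.}

Finally, $\Lambda=\bigcup_{i\in\cE_1}S_i(\Lambda^{(i)})$, where the $\Lambda^{(i)}$ are copies of $\Lambda$, independent of each other and of $\cE_1$. The union is $\cH^s$-null exactly when all its pieces are, so $r=\EE[r^{\#\cE_1}]$. As $r<1$, it is the extinction probability. Extinction implies $\cH^s(\Lambda)=0$, so these two events agree almost surely.
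\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
Let $0<s<D$. The constants $N$ and $C$ do not depend on $K$, so for large $K$ Lemma~\ref{lem:scalar} gives
\[
 \min_{t\in[0,1]}\Phi_K(t)\ge L^{KD}/N>CL^{Ks}.
\]
Apply Lemma~\ref{lem:perc} and let $s$ increase to $D$ along a sequence. We obtain $\dimH\Lambda\ge D$ almost surely conditioned on non-extinction. (If $D\le0$, this is trivial.) By Section~\ref{sec:upper}, $\overline{\dim}_{\mathrm B}\Lambda\le D$ almost surely. The lower box dimension and the packing dimension both lie between the Hausdorff and the upper box dimension, so all four are equal to $D$. \qed

\begin{remark}
Lemmas~\ref{lem:scalar} and~\ref{lem:perc} also bound the error made by stopping at a finite level. For every $K\ge1$,
\[
 -\frac{\log C}{K\log L}\le D-\min_{t\in[0,1]}\frac{\log\Phi_K(t)}{K\log L}\le\frac{\log N}{K\log L}.
\]
\end{remark}

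\end{document}
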